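\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\m}{{\mathfrak{m}}}

\begin{document}

\title{Brauer Groups of Resolutions\\ and Monomial Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\begin{abstract}
\noindent
We give a short proof of the theorem of Baranovsky and Petrov which determines
the classes in $H^2(G, \C^*)$ that extend to a resolution of a finite quotient $U/G$.
\end{abstract}

\section{Introduction}

Bogomolov's formula \cite{Bo1} concerns a finite group $G$ with a faithful linear
action on a complex vector space $V$. It identifies the Brauer group of a smooth
projective model of $V/G$ with the group of classes in $H^2(G, \C^*)$ which vanish
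on all \textit{bicyclic} subgroups, that is, abelian subgroups with at most two
generators. Its nonlinear version starts from
\begin{enumerate}
\item[(i)] a smooth irreducible complex variety $U$, not necessarily proper;
\item[(ii)] a faithful (equivalently, generically free) action of $G$ on $U$, with
quotient variety $U/G$;
\item[(iii)] a resolution $X \to U/G$, i.e., a proper birational morphism with $X$
smooth.
\end{enumerate}
We keep this notation throughout, and put $L = \C(U)$ and $K = L^G = \C(X)$. A class
$\alpha \in H^2(G, \C^*)$ defines a crossed product algebra $L^\alpha[G]$, with
Brauer class $\alpha_K \in Br(K)$. The group $Br(X) = H^2_{\acute{e}t}(X, \cO^*)$ is
a subgroup of $Br(K)$, and we set
$$
B_G(U) = \{ \alpha \in H^2(G, \C^*) \mid \alpha_K \in Br(X) \}.
$$

\bigskip
\noindent
\textbf{Question.} How can $B_G(U)$ be read off from the action of $G$ on $U$?

\bigskip
\noindent
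Baranovsky and Petrov \cite{BP} needed the answer to formulate their twisted McKay
correspondence. Say that a subgroup $A \subset G$ \textit{acts cyclically} on a
subvariety $F \subset U$ if it preserves $F$ and its image in $Aut(F)$ is cyclic.
Their main result, Theorem 3 of \cite{BP}, is the formula
\begin{equation}\label{formula}
B_G(U) = \bigcap_{A} Ker \big( H^2(G, \C^*) \to H^2(A, \C^*) \big),
\end{equation}
where $A$ runs over the bicyclic subgroups acting cyclically on some closed
irreducible subvariety of $U$. Our aim is to give a simpler proof of it.

The argument of \cite{BP} adapts Bogomolov's treatment of the projective case
\cite{Bo2}. Its hard step is to pass from a subvariety on which $A$ acts cyclically
to a valuation that detects $\alpha|_A$. This is done indirectly: one reduces to
$p$-groups, restricts to an auxiliary smooth subvariety of $U$, compares
resolutions of the various quotients, and uses a class of order $p$ which vanishes
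on every proper subgroup of $A$. Later work goes through stacks. Kresch and
Tschinkel \cite{KT} use $[U/G]$ to compute the unramified Brauer group of $K$ for
rational $U$. Loughran and Santens \cite{LS} prove a much more general purity
theorem for smooth proper tame Deligne--Mumford stacks, by means of root stacks and
residues along the components of the cyclotomic inertia stack. For proper $U$,
condition (b) of Theorem \ref{main} below is a concrete counterpart of their
criterion.

We write the required valuation down. At the generic point of $F$ there are local
parameters which are eigenfunctions for all of $A$, and the eigenvalues of an element
fixing $F$ tell us which weights to give them. The resulting monomial valuation is
visibly $A$-invariant and has that element in its inertia group
(Theorem \ref{val}). Thus we need no Sylow subgroups, spectral sequences or stacks,
and no resolution other than $X$.

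Two ideas are borrowed. Monomial valuations weighted by eigenvalues were used for
linear actions by Ito and Reid, cf. Sections 2.7 and 2.8 of \cite{IR}. The local
test for ramification (Theorem \ref{local}) is due to Bogomolov, cf. \cite{Bo1},
\cite{Bo2} and the account in \cite{CTSa}; we include a short proof. What we add is
the observation that the valuation of Ito and Reid, taken along $F$ in
simultaneous eigenparameters, does the whole of the hard step.

Section 2 contains an elementary fact on cocycles, Section 3 proves
\eqref{formula}, and Section 4 shows in an example why the weights are needed.

\bigskip
\noindent
\textbf{Remark.} In \cite{BP} the group $B_G(U)$ is written as the intersection of
$Br(X)$ and $H^2(G, \C^*)$ inside $Br(K)$. The map $\alpha \mapsto \alpha_K$ need
not be injective: for $\Z_2 \times \Z_2$ acting on $\mathbb{P}^1$ it is zero by
Tsen's theorem. We have therefore defined $B_G(U)$ as a preimage. Its image in
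$Br(K)$ is the intersection in question, so \eqref{formula} covers both readings.

\section{Projective cocycles and commutators}

Let $H$ be a finite or profinite group, acting trivially on the discrete group
$\C^*$, and let $c$ be a normalized cocycle representing
$\alpha \in H^2(H, \C^*)$. For commuting $g, h \in H$ put
$$
[g, h]_\alpha = c(g, h)\, c(h, g)^{-1}.
$$
Coboundaries are symmetric on commuting pairs, so this number depends only on
$\alpha$. It is compatible with pullback along homomorphisms, and
$[1, h]_\alpha = 1$. In the central extension
$$
1 \to \C^* \to \widetilde{H} \to H \to 1
$$
defined by $\alpha$, it is the commutator of any lifts of $g$ and $h$.

\begin{theorem}\label{infl}
Let $N$ be a central subgroup of a finite group $H$. If $[g, h]_\alpha = 1$ for all
$g \in N$ and $h \in H$, then $\alpha$ is a pullback from $H/N$.
\end{theorem}
\textit{Proof.} By assumption the preimage $\widetilde{N}$ of $N$ is central in
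$\widetilde{H}$, and in particular abelian. Since $\C^*$ is divisible,
$\widetilde{N} = \C^* \times N'$ for some subgroup $N'$. Then $\widetilde{H}/N'$ is
a central extension of $H/N$ by $\C^*$ whose pullback to $H$ is $\widetilde{H}$.
$\square$

\section{The Brauer group of a resolution}

All valuations below are discrete of rank one and trivial on $\C$; they need not be
normalized. For a valuation $w$ of $L$ we write $v$ for its restriction to $K$ and
$\cO_v$ for the ring of $v$. The decomposition group $D_w \subset G$ is the
stabilizer of $w$, and the inertia group $I_w \subset D_w$ consists of the elements
acting trivially on the residue field of $w$. We write $\Gamma_E$ for the absolute
Galois group of a field $E$.

We use four textbook facts.
\begin{enumerate}
\item[(i)] \textit{Cohen's theorem}, cf. \cite{Ma}, \S\S 28--29. A complete regular
local $\C$-algebra with regular parameters $x_1, \ldots, x_r$ equals
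$\kappa[[x_1, \ldots, x_r]]$, where $\kappa \supset \C$ is a copy of its residue
field. In particular, the completion of $K$ at $v$ has the form $k((t))$ with
$k \supset \C$.

\item[(ii)] \textit{Purity}, cf. \cite{Gr} or \cite{CTSk}, Chapter 3. The groups
$Br(X)$ and $Br(\cO_v)$ inject into $Br(K)$, and $Br(X) = \bigcap Br(\cO_v)$, where
$v$ runs over the valuations of the prime divisors of $X$.

\item[(iii)] \textit{The residue sequence}, cf. \cite{CTSk}, Sections 1.4 and 3.6. A
class in $Br(K)$ lies in $Br(\cO_v)$ iff its image in $Br(k((t)))$ comes from
$Br(k)$. (Each condition says that the residue at $v$ is zero.)

\item[(iv)] \textit{Puiseux's theorem}, cf. \cite{Se}, Chapters II and IV. As $k$
contains $\C$, we have $\Gamma_{k((t))} = \widehat{\Z} \times \Gamma_k$, where
$\widehat{\Z}$ is the inertia group. The completion of $L$ at $w$ is Galois over
$k((t))$ with group $D_w$, and the resulting surjection
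$$
\rho : \widehat{\Z} \times \Gamma_k \to D_w
$$
maps $\widehat{\Z}$ onto $I_w$. In particular, $I_w$ is central in $D_w$.
\end{enumerate}

\begin{theorem}\label{local}
Let $w$ be a valuation of $L$ and $\alpha \in H^2(G, \C^*)$. Then
$\alpha_K \in Br(\cO_v)$ iff $[g, h]_\alpha = 1$ for all $g \in I_w$ and $h \in D_w$.
\end{theorem}
\textit{Proof.} For any field $E \supset \C$ the group $\overline{E}^*/\C^*$ is
uniquely divisible, so it has no Galois cohomology in positive degrees and
$Br(E) = H^2(\Gamma_E, \C^*)$. In these terms $\alpha_K$ is the pullback of $\alpha$
along $\Gamma_K \to G$, and its image in $Br(k((t)))$ is $\rho^* \alpha$. By (iii),
$\alpha_K \in Br(\cO_v)$ iff $\rho^* \alpha$ is a pullback along the projection
$p : \widehat{\Z} \times \Gamma_k \to \Gamma_k$.

If $\rho^* \alpha = p^* \beta$, then for $\sigma \in \widehat{\Z}$ and
$\tau \in \widehat{\Z} \times \Gamma_k$ we have
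$$
[\rho(\sigma), \rho(\tau)]_\alpha = [1, p(\tau)]_\beta = 1.
$$
Conversely, if the commutators are trivial, then $\alpha|_{D_w}$ is a pullback from
$D_w/I_w$ by Theorem \ref{infl}, and the map
$\widehat{\Z} \times \Gamma_k \to D_w/I_w$ factors through $p$. $\square$

\bigskip
\noindent
Recall that $w$ has \textit{center} $F \subset U$ if its ring dominates the local
ring of $U$ at the generic point of the closed irreducible subvariety $F$. The next
construction is the only place where the smoothness of $U$ is used.

\begin{theorem}\label{val}
Let $A \subset G$ be an abelian subgroup preserving a closed irreducible subvariety
$F \subset U$, and let $g \neq 1$ be an element of $A$ acting trivially on $F$. Then
$L$ has a valuation $w$ with center $F$ such that $A \subset D_w$ and $g \in I_w$.
\end{theorem}
\textit{Proof.} Let $(R, \m)$ be the local ring of $U$ at the generic point of $F$,
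with residue field $\kappa = \C(F)$. It is regular, and $\m \neq 0$ because $g$ acts
nontrivially on $U$. As a complex vector space, $\m$ is spanned by eigenvectors of
the finite abelian group $A$. Their images span $\m/\m^2$, so we can choose among
them a regular system of parameters $x_1, \ldots, x_r$. Take a root of unity $\zeta$
of the same order as $g$, and positive integers $a_i$ with
$$
g(x_i) = \zeta^{a_i} x_i.
$$
Give $x_i$ the weight $a_i$. For a nonzero
$f \in \widehat{R} = \kappa[[x_1, \ldots, x_r]]$ let $w(f)$ be the least weight of a
monomial occurring in $f$. The lowest weight part of a product is the product of the
lowest weight parts, so $w$ defines a valuation on the fraction field $L$ of $R$. It
is nonnegative on $R$ and positive exactly on $\m$, hence has center $F$.

The ideal $J_d = \{ f \in \widehat{R} \mid w(f) \geq d \}$ is generated by the
monomials of weight at least $d$. An element of $A$ acts on the ring $\widehat{R}$ and
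multiplies each monomial by a constant, so it preserves every $J_d$. Thus
$A \subset D_w$.

The quotient $J_d/J_{d+1}$ is spanned over $\widehat{R}/J_1 = \kappa$ by the
monomials of weight $d$. Since $g$ acts trivially on $\kappa$, it acts on this
quotient as the scalar $\zeta^d$. In other words, $g(f)/f$ has residue
$\zeta^{w(f)}$ for every nonzero $f \in R$, and therefore for every $f \in L^*$.
Taking $w(f) = 0$ we see that $g \in I_w$. $\square$

\bigskip
\noindent
Formula \eqref{formula} is the equivalence of (a) and (c) in the following result.

\begin{theorem}\label{main}
For $\alpha \in H^2(G, \C^*)$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\alpha \in B_G(U)$;
\item[(b)] $[g, h]_\alpha = 1$ whenever $g, h \in G$ commute and some closed
irreducible $F \subset U$ is fixed pointwise by $g$ and preserved by $h$;
\item[(c)] $\alpha|_A = 0$ for every bicyclic $A \subset G$ which acts cyclically on
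a closed irreducible subvariety of $U$.
\end{enumerate}
In particular, $B_G(U)$ is independent of the resolution $X$.
\end{theorem}
\textit{Proof.} (a) $\Rightarrow$ (b). We may assume $g \neq 1$. Apply
Theorem \ref{val} to the subgroup generated by $g$ and $h$. The valuation $w$ has a
center on $U$, so we get a morphism $Spec\, \cO_v \to U/G$. It lifts to $X$ because
$X \to U/G$ is proper and birational. Pulling back along the lift gives
$\alpha_K \in Br(\cO_v)$. As $g \in I_w$ and $h \in D_w$, Theorem \ref{local} shows
that $[g, h]_\alpha = 1$.

\medskip
\noindent
(b) $\Rightarrow$ (a). Let $v$ be the valuation of a prime divisor of $X$, and $w$ an
extension of $v$ to $L$. Since $v$ has a center on $U/G$ and $U \to U/G$ is finite,
$w$ has a center $F$ on $U$. The center is unique, so $D_w$ preserves it. The field
$\C(F)$ embeds equivariantly in the residue field of $w$, so $I_w$ fixes $F$
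pointwise. Hence (b) applies to all $g \in I_w$ and $h \in D_w$, and
$\alpha_K \in Br(\cO_v)$ by Theorem \ref{local}. By purity, $\alpha_K \in Br(X)$.

\medskip
\noindent
(b) $\Rightarrow$ (c). Let $A$ act cyclically on $F$, with kernel $N$. By (b) and
Theorem \ref{infl}, $\alpha|_A$ is a pullback from $A/N$. This group is cyclic, so
$H^2(A/N, \C^*) = 0$.

\medskip
\noindent
(c) $\Rightarrow$ (b). The subgroup generated by $g$ and $h$ is bicyclic and acts
cyclically on $F$. So $\alpha$ vanishes on it, and $[g, h]_\alpha = 1$. $\square$

\section{An example}

Let $n \geq 3$ be odd and let $\zeta$ be a primitive $n$-th root of unity. Let
$G = \Z_n \times \Z_n$ act on $U = \C^3$, the two generators transforming the
coordinate functions by
$$
g : (x, y, z) \mapsto (\zeta x, \zeta^{-1} y, z), \qquad
h : (x, y, z) \mapsto (x, \zeta^{-1} y, \zeta z).
$$
The line $F = \{ x = y = 0 \}$ is fixed pointwise by $g$ and preserved by $h$. Every
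nonzero $\alpha \in H^2(G, \C^*) \simeq \Z_n$ has $[g, h]_\alpha \neq 1$, since
otherwise $\widetilde{G}$ would be abelian and the extension would split.

The ordinary blowup of $F$ does not see this. Its exceptional divisor has function
field $\C(y/x, z)$, on which $G$ acts faithfully. The inertia group is trivial, and
by Theorem \ref{local} every $\alpha_K$ is unramified there.

Theorem \ref{val} instead gives $x$ and $y$ the weights $1$ and $n - 1$. The residue
field is now $\C(y/x^{n-1}, z)$, on which $g$ acts trivially, while $h$ still
preserves the valuation. For every $\alpha \neq 0$ the class $\alpha_K$ is ramified
at this one valuation, and $B_G(U) = 0$.

\end{document}
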